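\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\limmax}{\limsup_{t\to-\infty}\max_{M_t}}

\begin{document}

\title[Optimal pinching for ancient solutions]{The Optimal Pinching Constant for Ancient Solutions of Mean Curvature Flow in Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best pinching constant for compact ancient solutions of the mean curvature flow in the unit sphere, in every dimension $n\geqslant2$ and every codimension. We first prove that a solution with $|h|^2-\frac1{n-1}|H|^2$ asymptotically less than $n$ converges backward in time to a closed minimal submanifold. Combined with the gap theorem of Ge--Jia--Li, this raises the rigidity constant $2n/3$ of Lei--Xu--Zhao to the optimal value $n$ when $n\geqslant3$. We then construct ancient solutions which show that in high codimension the coefficient of $|H|^2$ cannot exceed $1$. For surfaces of high codimension, both the constant and the coefficient are therefore optimal.
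\end{abstract}

\maketitle

\section{Introduction}

A mean curvature flow in the unit sphere is a smooth family of immersions $F:M^n\times I\to\Sp^{n+p}$ with
\[ \frac{\partial}{\partial t}F=H, \]
where $H$ is the mean curvature vector. It is called ancient if $I=(-\infty,0)$. Throughout, $M$ is closed and connected and $n\geqslant2$. We write $M_t$ for the submanifold at time $t$, $h$ for its second fundamental form and $\mathring h$ for the tracefree part of $h$. Closed minimal submanifolds are static ancient solutions. The simplest moving ones are the shrinking spherical caps, which consist of totally umbilical spheres.

Huisken--Sinestrari \cite{HS} characterized the umbilical solutions in codimension one by curvature pinching. They showed, for instance, that $0<|h|^2\leqslant C|H|^2$ forces a shrinking cap, whatever the constant $C$. In arbitrary codimension, Lynch--Nguyen \cite{LN} and Risa--Sinestrari \cite{RS} obtained rigidity under $|h|^2\leqslant\frac1{n-1}|H|^2+2$ for $n\geqslant4$. The closest work to ours is that of Lei--Xu--Zhao \cite{LXZ}, who proved rigidity when $|h|^2$ is asymptotically less than $n$ for $p=1$, or less than $2n/3$ for $p\geqslant2$. Other quadratic conditions were treated in \cite{LaN,LLN}, and solutions of small area were classified by Choi--Mantoulidis \cite{CM}.

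The constants in \cite{LXZ} come from the gap theorems of Simons \cite{Simons}, Lawson \cite{Lawson}, Chern--do Carmo--Kobayashi \cite{CdCK} and Li--Li \cite{LL} for minimal submanifolds. For $n\geqslant3$, the minimal gap $2n/3$ was recently improved by Li--Zhao \cite{LZ}, Lei \cite{Lei} and Xu--Zhao \cite{XZ}. Ge--Jia--Li \cite{GJL} then reached the sharp value $n$. These proofs integrate identities that use $H=0$. The maximum principle argument of \cite{LXZ} stops at $2n/3$, where the reaction terms in Simons' formula can change sign. Set
\[ \sigma(n,p)=\begin{cases}\frac43,& n=2\text{ and }p\geqslant2,\\ n,&\text{otherwise}.\end{cases} \]
We prove the following.

\begin{theorem}\label{thm1}
Let $F:M^n\times(-\infty,0)\to\Sp^{n+p}$ be a compact ancient solution with
\[ \limmax|h|^2<\sigma(n,p). \]
Then $M_t$ is a shrinking spherical cap or a totally geodesic sphere.
\end{theorem}

The constant is optimal for every $n$ and $p$, because the Clifford minimal hypersurfaces have $|h|^2=n$ and the Veronese surface has $|h|^2=\frac43$. Theorem \ref{thm1} is contained in the next result, which assumes no upper bound on the curvature.

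\begin{theorem}\label{thm2}
Let $F:M^n\times(-\infty,0)\to\Sp^{n+p}$ be a compact ancient solution, and put
\[ Z=\limmax\Big(|h|^2-\frac1{n-1}|H|^2\Big). \]
\begin{enumerate}[\upshape(i)]
\item If $Z<\sigma(n,p)$, then $M_t$ is a shrinking spherical cap or a totally geodesic sphere.
\item Suppose $Z=\sigma(n,p)$. If $\sigma(n,p)=n$, suppose also that the volume of $M_t$ is bounded. Then, as $t\to-\infty$, the solution converges smoothly to a finite covering of a Clifford minimal hypersurface, of the Veronese surface in $\Sp^4$, or of the standard minimal $\mathbb{CP}^2$ in $\Sp^7$.
\end{enumerate}
\end{theorem}

We deduce Theorem \ref{thm2} from a criterion for backward convergence. Let $w$ be the largest eigenvalue of the tensor
\[ W(u,v)=\sum_i\langle\mathring h(u,e_i),\mathring h(v,e_i)\rangle-\frac{|H|^2}{n^2}\,g(u,v), \]
where $g$ is the induced metric and $\{e_i\}$ is an orthonormal tangent frame.

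\begin{theorem}\label{thm3}
Let $F:M^n\times(-\infty,0)\to\Sp^{n+p}$ be a compact ancient solution.
\begin{enumerate}[\upshape(i)]
\item $F(\cdot,t)$ converges in $C^\infty(M)$ to a minimal immersion as $t\to-\infty$ if and only if the volume of $M_t$ is bounded and $\limmax w<\infty$.
\item $F(\cdot,t)$ converges in $C^\infty(M)$ to a minimal immersion of positive Ricci curvature as $t\to-\infty$ if and only if $\limmax w<n-1$.
\end{enumerate}
\end{theorem}

The condition in (ii) holds whenever $Z<n$. Hence the best constant for ancient solutions equals the best constant for closed minimal submanifolds. The preprint \cite{GJL}, whose proof uses computer-verified sums of squares, is needed only to identify this constant and its equality cases when $n\geqslant3$ and $p\geqslant2$.

The main point in (ii) is the volume bound. For $n\geqslant3$, the induced metrics form a strict super Ricci flow in the sense of McCann--Topping \cite{MT}, once time is rescaled by the factor $n/(n-2)$. We combine Gaussian concentration for the conjugate heat flow, in the spirit of Hein--Naber \cite{HN}, with an entropy argument.

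In view of the result of Huisken--Sinestrari, one might hope that Theorem \ref{thm2}(i) holds with an arbitrary coefficient of $|H|^2$. This is false.

\begin{theorem}\label{thm4}
For all $n\geqslant2$ and $p\geqslant8$ there is a compact ancient solution in $\Sp^{n+p}$ such that $\min_{M_t}|H|\to\infty$ as $t\to-\infty$ and
\[ |h|^2-|H|^2\equiv\begin{cases}2,&n=2,\\ 2n,&n\geqslant3.\end{cases} \]
In particular, it is not umbilical, its volume is unbounded, and
\[ \lim_{t\to-\infty}\max_{M_t}\big(|h|^2-\Lambda|H|^2\big)=-\infty\quad\text{for every }\Lambda>1. \]
\end{theorem}

Thus for $n=2$ and $p\geqslant8$, neither the constant nor the coefficient in Theorem \ref{thm2}(i) can be increased. For $n\geqslant3$ and $p\geqslant8$, the best coefficient lies between $\frac1{n-1}$ and $1$, and we do not determine it. Theorem \ref{thm2}(i) contains \cite[Theorem 2]{LXZ} when $n=2$, and when $n\leqslant4$ and $p\geqslant2$. In the remaining cases that theorem allows a larger coefficient of $|H|^2$ (with a smaller constant if $p\geqslant2$), so it is not contained in ours.

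Section 2 collects the identities and known results that we use. In Section 3 we estimate the volume and the curvature of pinched solutions and prove Theorems \ref{thm1}--\ref{thm3}. The examples of Theorem \ref{thm4} are constructed in Section 4.

\section{Preliminaries}

Define
\[ A(u,v)=\langle H,h(u,v)\rangle,\qquad Q(u,v)=\sum_i\langle h(u,e_i),h(v,e_i)\rangle. \]
Then $Q\geqslant0$ and $W=Q-\frac2nA$. The Gauss equation and the evolution equations \cite{AB,Baker} give
\begin{gather}
\Ric=(n-1)g+A-Q,\qquad \partial_tg=-2A,\qquad \partial_t\,\dd\mu_t=-|H|^2\dd\mu_t,\label{basic}\\
\partial_t|H|^2=\Delta|H|^2-2|\nabla H|^2+2|A|^2+2n|H|^2.\label{evoH}
\end{gather}
If $\lambda\geqslant1$ and $|h|\leqslant\lambda$ on $[t-\lambda^{-2},t]$, then $|\nabla^kh|\leqslant C_k\lambda^{k+1}$ at time $t$ \cite{AB,Baker}. We write $V(t)$ for the volume and $E(t)=\int_{M_t}|H|^2\dd\mu_t$, so that $V'=-E$. Intrinsic balls of $M_t$ are denoted by $B_t(x,r)$, and $\omega_n$ is the volume of the unit ball in $\R^n$.

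\begin{lemma}\label{alg}
Let $\theta=\frac{n-2}n$. Then
\begin{equation}\label{super}
w\leqslant\frac{n-1}n\Big(|h|^2-\frac{|H|^2}{n-1}\Big),\qquad \Ric+\frac\theta2\,\partial_tg=(n-1)g-W.
\end{equation}
If $w\leqslant 2L/n$ for a constant $L>0$, then
\begin{equation}\label{oneside}
\Ric\geqslant-Lg,\qquad\partial_tg\leqslant2Lg,\qquad|h|^2\leqslant\frac2n|H|^2+2L.
\end{equation}
\end{lemma}

\begin{proof}
A tracefree symmetric matrix $S$ satisfies $S^2\leqslant\frac{n-1}n|S|^2\,\mathrm{Id}$. Summing over the normal directions gives $w\leqslant\frac{n-1}n|\mathring h|^2-\frac{1}{n^2}|H|^2$, which is the inequality in \eqref{super}. The identity follows from \eqref{basic}. If $w\leqslant2L/n$, then $A\geqslant\frac n2Q-Lg$. Inserting this into \eqref{basic} gives the first two inequalities of \eqref{oneside}, and its trace gives the third.
\end{proof}

We shall use four known results. The first is due to \cite{Simons,Lawson,CdCK} for $p=1$, to \cite{CdCK,LL} for $n=2$, and to \cite[Theorem 1.2 and Remark 1.3]{GJL} for $n\geqslant3$, $p\geqslant2$.

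\begin{proposition}\label{gap}
A closed connected minimal immersion $M^n\to\Sp^{n+p}$ that is not totally geodesic has $\max|h|^2\geqslant\sigma(n,p)$. If equality holds, it is a finite covering of a Clifford minimal hypersurface, of the Veronese surface, or of the standard $\mathbb{CP}^2\subset\Sp^7$, lying in a totally geodesic subsphere.
\end{proposition}

\begin{proposition}[{\cite[Theorem 1]{LXZ}}]\label{small}
A compact ancient solution in $\Sp^{n+p}$ with $\limmax|h|^2<2n/3$ is a shrinking spherical cap or a totally geodesic sphere.
\end{proposition}

The next statement is the Michael--Simon inequality \cite{MS}, applied in $\R^{3+p}$.

\begin{proposition}\label{sob}
There is a constant $C_S$ such that every closed surface in $\Sp^{2+p}$ and every nonnegative $C^1$ function $f$ on it satisfy
\[ \|f\|_{L^2}\leqslant C_S\int\big(|\nabla f|+(|H|+2)f\big)\dd\mu. \]
\end{proposition}

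Finally, we need the {\L}ojasiewicz--Simon inequality \cite[Theorem 3]{Simon} for the volume functional.

\begin{proposition}\label{LS}
Let $F_*$ be a closed minimal immersion into $\Sp^{n+p}$, of volume $V_*$. There are $\vartheta\in(0,\frac12)$ and $C>0$ such that every sufficiently $C^3$-small normal graph over $F_*$, of volume $V$, satisfies $|V-V_*|^{1-\vartheta}\leqslant C\|H\|_{L^2}$.
\end{proposition}

\section{Pinched ancient solutions in spheres}

In this section $F$ is a compact ancient solution in $\Sp^{n+p}$, and $t_0<0$ is fixed.

\subsection{The volume estimate}

\begin{lemma}\label{vol}
If $w\leqslant n-1-\kappa$ for all $t\leqslant t_0$, where $\kappa>0$, then $V$ is bounded.
\end{lemma}

\begin{proof}
If $n=2$, then \eqref{super} says that the Gauss curvature is at least $\kappa$, and the Gauss--Bonnet formula gives $V\leqslant4\pi/\kappa$. Let $n\geqslant3$, so that $\theta>0$. By Lemma \ref{alg}, for $t\leqslant t_0$ we have
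\[ \Ric+\tfrac\theta2\partial_tg\geqslant\kappa g,\qquad\Ric\geqslant-Lg,\qquad L=\tfrac{n(n-1)}2. \]
Let $v>0$ be the solution on $(-\infty,t_0]$ of
\[ -\theta\,\partial_tv=\Delta v-\theta|H|^2v,\qquad v(\cdot,t_0)=1/V(t_0), \]
and set $\dd\nu_t=v\,\dd\mu_t$. For every smooth function $u$,
\begin{equation}\label{dual}
\theta\frac{\dd}{\dd t}\int u\,\dd\nu_t=\int(\theta\partial_t-\Delta)u\,\dd\nu_t.
\end{equation}
In particular, each $\nu_t$ is a probability measure. Below, $s<t_0$, the constants do not depend on $s$, and $D$ is the diameter of $M_{t_0}$.

\emph{Step 1: concentration.} Let $\phi$ be a smooth function on $M_s$ with $|\nabla\phi|\leqslant1$ and $\int\phi\,\dd\nu_s=0$. For $\lambda>0$, solve $\theta\partial_tu=\Delta u$ on $[s,t_0]$ with $u(\cdot,s)=\lambda\phi$. Bochner's formula gives
\[ (\theta\partial_t-\Delta)|\nabla u|^2=-2|\nabla^2u|^2-2\big(\Ric+\tfrac\theta2\partial_tg\big)(\nabla u,\nabla u)\leqslant-2\kappa|\nabla u|^2. \]
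Hence $|\nabla u|^2\leqslant\lambda^2e^{-2\kappa(t-s)/\theta}$. By \eqref{dual}, $\int u\,\dd\nu_{t_0}=0$, so $u(\cdot,t_0)\leqslant\lambda D$. Also by \eqref{dual},
\[ \theta\frac{\dd}{\dd t}\int e^u\dd\nu_t=-\int|\nabla u|^2e^u\dd\nu_t\geqslant-\lambda^2e^{-2\kappa(t-s)/\theta}\int e^u\dd\nu_t. \]
Integrating from $s$ to $t_0$, we find
\begin{equation}\label{herbst}
\int e^{\lambda\phi}\dd\nu_s\leqslant\exp\Big(\lambda D+\frac{\lambda^2}{2\kappa}\Big).
\end{equation}
By approximation, \eqref{herbst} holds for all $1$-Lipschitz functions of mean zero. Put $\bar d(x)=\int d_s(x,y)\,\dd\nu_s(y)$ and take $\phi=\bar d(x)-d_s(x,\cdot)$. Optimizing in $\lambda$, we obtain
\begin{equation}\label{ball}
\nu_s(B_s(x,1))\leqslant\exp\Big(-\frac\kappa2\big(\bar d(x)-1-D\big)_+^2\Big).
\end{equation}

\emph{Step 2: a center for $\nu_s$.} Let $x_s$ be a minimum point of $\bar d$, and let $m=\bar d(x_s)$. The closed ball of radius $2m$ about $x_s$ has $\nu_s$-measure at least $\frac12$. By the Bishop--Gromov inequality, it can be covered by at most $e^{C(1+m)}$ unit balls. So \eqref{ball} gives
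\[ \tfrac12\leqslant\exp\Big(C(1+m)-\tfrac\kappa2(m-1-D)_+^2\Big). \]
Therefore $\bar d(x_s)\leqslant C_1$.

\emph{Step 3: entropy.} Since $\Ric\geqslant-Lg$, there is $a_0=a_0(n)$ such that every distance function $\rho=d_s(y,\cdot)$ satisfies $\Delta\rho\leqslant a_0(1+1/\rho)$ in the sense of distributions. Fix $a=2a_0+1$. By volume comparison, $\int e^{-a\rho}\dd\mu_s\leqslant C$. Let $\mathcal N(s)=-\int\log v\,\dd\nu_s$. Taking $y=x_s$ and using Jensen's inequality, we get
\[ \mathcal N(s)-a\bar d(x_s)=\int\log\frac{e^{-a\rho}}v\,\dd\nu_s\leqslant\log\int e^{-a\rho}\dd\mu_s. \]
Thus $\mathcal N$ is bounded above. On the other hand, \eqref{dual} gives
\[ -\theta\mathcal N'(t)=I(t)+\theta\int|H|^2\dd\nu_t,\qquad I(t):=\int|\nabla\log v|^2\dd\nu_t. \]
Hence $I$ is integrable on $(-\infty,t_0]$, and $I(s_j)\to0$ along some sequence $s_j\to-\infty$.

\emph{Step 4: the diameter of $M_{s_j}$.} Suppose that $d_s(x_s,y)=R$, and let $\rho=d_s(y,\cdot)$. Choose a smooth nonincreasing function $\chi$ that is constant near $0$ and equals $e^{-ar}$ for $r\geqslant1$. By the Laplacian comparison and the choice of $a$,
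\[ \Delta\chi(\rho)\geqslant e^{-a\rho}-C\,\mathbf 1_{B_s(y,1)} \]
in the sense of distributions. Testing against $v$ and integrating by parts gives
\[ \int e^{-a\rho}\dd\nu_s\leqslant C\nu_s(B_s(y,1))+CI(s)^{1/2}. \]
By Step 2, $|\bar d(y)-R|\leqslant C_1$. We apply Jensen's inequality on the left and \eqref{ball} on the right:
\[ e^{-a(R+C_1)}\leqslant C\exp\Big(-\frac\kappa2(R-C_1-1-D)_+^2\Big)+CI(s)^{1/2}. \]
Fix $R$ so large that the first term on the right is less than half of the left side. Then the inequality fails for $s=s_j$ with $j$ large. So no point of $M_{s_j}$ has distance $R$ from $x_{s_j}$, and $M_{s_j}=B_{s_j}(x_{s_j},R)$ by connectedness. Volume comparison gives $V(s_j)\leqslant C$. Since $V$ is nonincreasing, it is bounded.
\end{proof}

\subsection{The curvature estimate}

In this subsection we assume that
\begin{equation}\label{hyp}
w\leqslant 2L/n\ \text{ for }t\leqslant t_0,\qquad V_\infty:=\lim_{t\to-\infty}V(t)<\infty,
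\end{equation}
where $L>0$. Then \eqref{oneside} holds for $t\leqslant t_0$, and $E$ is integrable on $(-\infty,t_0]$. We first show that small balls have almost Euclidean volume.

\begin{lemma}\label{noncollapse}
For every $r\in(0,1]$,
\[ \liminf_{t\to-\infty}\,\min_{x\in M}\mu_t(B_t(x,r))\geqslant e^{-(n+1)r}\omega_nr^n. \]
\end{lemma}

\begin{proof}
Fix $s\leqslant t_0$. Call $y\in M_s$ \emph{good} if $\int_{B_s(y,r)}|H|\,\dd\mu_s\leqslant\mu_s(B_s(y,r))$ for all $r\in(0,1]$. Regarding $F$ as a map into $\R^{n+p+1}$, we have
\[ \tfrac12\Delta|F-F(y)|^2=n+\langle H-nF,F-F(y)\rangle,\qquad|F-F(y)|\leqslant d_s(y,\cdot). \]
Let $y$ be good and put $\beta(r)=\mu_s(B_s(y,r))$. Integration over $B_s(y,r)$ gives $n\beta\leqslant r\beta'+(n+1)r\beta$ for almost every $r\leqslant1$. Therefore
\begin{equation}\label{good}
\mu_s(B_s(y,r))\geqslant e^{-(n+1)r}\omega_nr^n,\qquad0<r\leqslant1.
\end{equation}

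By Vitali's covering lemma and the Bishop--Gromov inequality, the points that are not good have total measure at most $C\int|H|\,\dd\mu_s\leqslant CE(s)^{1/2}$. Let $\delta\in(0,1)$. We claim that if $E(s)$ is small enough, depending on $\delta$, then every point has distance less than $\delta$ from a good point.

Good points exist, because $V(s)\geqslant V(t_0)$. Suppose $x$ has distance less than $1$ from a good point $y$. Then $B_s(x,2)\supset B_s(y,1)$, so \eqref{good} and the Bishop--Gromov inequality give $\mu_s(B_s(x,\delta))\geqslant c\delta^n$. For small $E(s)$, this ball must contain a good point. Thus the distance to the set of good points takes no value in $[\delta,1)$. The claim follows by connectedness.

Now fix $r$, and let $\delta$ be small. For all sufficiently negative $t$ there is $s\in[t-\delta,t]$ to which the claim applies. By \eqref{oneside}, $g(t)\leqslant e^{2L\delta}g(s)$. Hence each ball $B_t(x,r)$ contains $B_s(y,e^{-L\delta}r-\delta)$ for some good $y$. Since $\mu_t\leqslant\mu_s$, the measure of any set drops by at most $V(s)-V(t)$ between the two times, and this tends to $0$ as $t\to-\infty$. We apply \eqref{good}, let $t\to-\infty$, and then let $\delta\to0$.
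\end{proof}

\begin{lemma}\label{curv}
The second fundamental form is bounded on $M\times(-\infty,t_0]$.
\end{lemma}

\begin{proof}
Suppose that $\max_{M_{t_j}}|h|\to\infty$ with $t_j\to-\infty$. Let $(x_j,\tau_j)$ maximize $(t-t_j+1)|h|^2$ on $M\times[t_j-1,t_j]$. Put $\lambda_j=|h|(x_j,\tau_j)$ and $d_j=\tau_j-t_j+1$. Then $d_j\lambda_j^2\to\infty$, and $|h|^2\leqslant2\lambda_j^2$ on $[\tau_j-d_j/2,\tau_j]$. Thus $|\nabla^kh|\leqslant C_k\lambda_j^{k+1}$ on $M_{\tau_j}$.

We translate $F(x_j,\tau_j)$ to the origin and dilate by $\lambda_j$. A subsequence of the rescaled submanifolds converges smoothly near $x_j$ to a graph $\Sigma\subset\R^{n+p+1}$ through the origin. By \eqref{oneside}, at the origin $\Sigma$ satisfies
\begin{equation}\label{limit}
|h|=1,\qquad|H|^2\geqslant n/2.
\end{equation}

Let $n\geqslant3$. By \eqref{limit}, the scalar curvature $|H|^2-|h|^2$ of $\Sigma$ is positive at the origin. So a small geodesic ball about the origin, of radius $\rho$, has volume $\eta\,\omega_n\rho^n$ with $\eta<1$. Let $V_L(r)$ be the volume of a ball of radius $r$ in the space form with $\Ric=-Lg$. For fixed $r\in(0,1]$ and large $j$, the Bishop--Gromov inequality gives
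\[ \frac{\mu_{\tau_j}(B_{\tau_j}(x_j,r))}{V_L(r)}\leqslant\frac{\mu_{\tau_j}(B_{\tau_j}(x_j,\rho/\lambda_j))}{V_L(\rho/\lambda_j)}\longrightarrow\eta. \]
For small $r$ this contradicts Lemma \ref{noncollapse}.

Let $n=2$. Then $\int|H|^2\dd\mu$ is scale invariant, so \eqref{limit} implies $\liminf E(\tau_j)>0$. It suffices to show that $E(t)\to0$ as $t\to-\infty$. Proposition \ref{sob} with $f=|H|^2$ gives
\[ \|H\|_{L^4}^2\leqslant C_SE^{1/2}\big(2\|\nabla H\|_{L^2}+\|H\|_{L^4}^2+2E^{1/2}\big). \]
Whenever $C_SE^{1/2}\leqslant\frac13$, it follows that $\int|H|^4\leqslant2\int|\nabla H|^2+2E$. Using \eqref{evoH}, \eqref{oneside} and $|A|\leqslant|H||h|$, we then get
\[ E'\leqslant\int\big(-2|\nabla H|^2+|H|^4+(4L+4)|H|^2\big)\dd\mu_t\leqslant(4L+6)E. \]
Since $E$ is integrable, $\min_{[t-1,t]}E\to0$ as $t\to-\infty$. Gronwall's inequality now gives $E(t)\to0$.
\end{proof}

\subsection{Backward convergence and rigidity}

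\begin{proof}[Proof of Theorem \ref{thm3}]
On a minimal submanifold, $W=(n-1)g-\Ric$. This gives the necessity of the conditions in (i) and (ii). Together with Lemma \ref{vol}, it also reduces (ii) to (i). So we assume \eqref{hyp} and prove convergence.

By Lemma \ref{curv}, $h$ and all its derivatives are bounded on $(-\infty,t_0]$. Hence $E'\leqslant CE$ by \eqref{evoH}, and so $E(t)\to0$. By the compactness theorem for immersions with bounded curvature and volume \cite{Br}, every sequence $t_j\to-\infty$ has a subsequence along which $F(\cdot,t_j)$ converges smoothly, after reparametrization. Each limit is a minimal immersion of $M$ of volume $V_\infty$.

Put $e(t)=V_\infty-V(t)$, so that $e'=E$. There is $\vartheta\in(0,\frac12)$ such that $e^{1-\vartheta}\leqslant\vartheta^{-1}E^{1/2}$ for all sufficiently negative $t$. Otherwise this would fail with $\vartheta=1/j$ at times $t_j\to-\infty$, contradicting Proposition \ref{LS} at a subsequential limit. Thus $(e^\vartheta)'\geqslant\vartheta^2E^{1/2}$ wherever $e>0$, and $E=0$ wherever $e=0$. It follows that $E^{1/2}$ is integrable on $(-\infty,t_0]$.

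As a section of the normal bundle, $H$ solves the linear system
\[ \nabla_tH=\Delta H+\sum_{i,j}\langle H,h(e_i,e_j)\rangle h(e_i,e_j)+nH \]
on a background of bounded geometry. Interior estimates and $E'\leqslant CE$ give
\[ \max_{M_t}|\nabla^kH|\leqslant C_kE(t-1)^{1/2}. \]
So all spatial derivatives of $\partial_tg=-2A$ and of $\partial_tF=H$ are integrable in time. Therefore $g(t)$ converges smoothly to a Riemannian metric, and $F(\cdot,t)$ converges smoothly to an isometric immersion, which is minimal.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
By \eqref{super}, $\limmax w\leqslant\frac{n-1}nZ$. If $Z<n$, we apply Theorem \ref{thm3}(ii). If $Z=n$ and the volume is bounded, we apply Theorem \ref{thm3}(i). In either case $F(\cdot,t)$ converges smoothly to a minimal immersion with $\max|h|^2=Z$.

If $Z<\sigma(n,p)$, the limit is totally geodesic by Proposition \ref{gap}. Then $\max_{M_t}|h|\to0$, and Proposition \ref{small} proves Theorem \ref{thm2}(i), and with it Theorem \ref{thm1}. If $Z=\sigma(n,p)$, the equality case of Proposition \ref{gap} proves Theorem \ref{thm2}(ii).
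\end{proof}

\section{Ancient solutions with large mean curvature}

\subsection{Ancient curves on shrinking spheres}

We consider closed curves in $\R^5$ moving by $\partial_tX=k$. Here $s$ denotes arclength, $T=X_s$ and $k=X_{ss}$. With $\Box=\partial_t-\partial_s^2$, we have
\[ \Box T=|k|^2T,\qquad\Box|k|\leqslant|k|^3\ \text{ where }k\neq0,\qquad\Box|X|^2=-2. \]
In particular, the condition $|X|^2=-2t$ is preserved. We call a flow satisfying it \emph{spherical}. A flow continues as long as $|k|$ is bounded, and a bound on $k$ gives bounds on its derivatives \cite{AG}.

The next lemma extends a given flow backward by one unit of time, up to a small error. We wind a very tight helix around the initial curve. The core of the helix hardly moves until the helix has collapsed onto it. This behavior can be seen in the explicit torus curves of \cite{AAAW}; see also \cite{SS}. The proof uses the ramps of Altschuler--Grayson \cite{AG}, interior estimates modeled on Ecker--Huisken \cite{EH}, and the squared distance function as in Ambrosio--Soner \cite{AS}.

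\begin{lemma}\label{helix}
Let $t_1<t_2<0$, and let $Y$ be a spherical flow on $[t_1,t_2]$ with $|k|>|Y|^{-1}$ at time $t_1$. There is a sequence of spherical flows $X_m$ on $[t_1-1,t_2]$ such that, for every small $\delta>0$,
\begin{enumerate}[\upshape(i)]
\item the curvature of $X_m$ tends to $(2(t_1-t))^{-1/2}$ uniformly on $[t_1-1,t_1-\delta]$;
\item after reparametrization, $X_m\to Y$ smoothly on $[t_1+\delta,t_2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c:\R/\ell\mathbb Z\to\R^5$ parametrize $Y(\cdot,t_1)$ by arclength. By the hypothesis, $c$, $c'$, $c''$ are linearly independent. Their orthogonal complement is an oriented plane bundle over a circle, so it has a global orthonormal frame $e_1,e_2$. Put
\[ e(x,\phi)=\cos\phi\,e_1(x)+\sin\phi\,e_2(x),\qquad\omega=2\pi m/\ell,\qquad r(t)=\sqrt{2(t_1-t)}. \]
For large $m$, let $X_m$ be the flow with initial curve
\[ X_m(x,t_1-1)=c(x)+\sqrt2\,e(x,\omega x). \]
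This flow is spherical because $e\perp c$.

\emph{Step 1: the helix shrinks around a fixed core.} Fix $\delta\in(0,1)$. Let $I_m$ be the largest interval of the form $[t_1-1,t']$, with $t'\leqslant t_1-\delta$, on which $X_m$ exists and $|k|\leqslant2/r(t_1-\delta)$. Choose arbitrary points $x_m$ and use the parameter $\phi=\omega(x-x_m)\in\R$. In this parameter all derivatives of the initial curves are uniformly bounded. A subsequence of them converges to a circle $c(x_*)+\sqrt2\,e(x_*,\phi_*+\phi)$. So a subsequence of the flows on $I_m$ converges locally smoothly to a complete flow $X$ of bounded curvature that starts from this circle.

Consider the function $|X-c(x_*)|^2-r(t)^2$ and the components of $X-c(x_*)$ orthogonal to the plane of the circle. They are bounded solutions of $\Box f=0$ that vanish initially, so they vanish identically. Thus $X=c(x_*)+r(t)e(x_*,\phi_*+\phi)$. Since the points $x_m$ were arbitrary, we conclude that $I_m=[t_1-1,t_1-\delta]$ for large $m$, that (i) holds, and that
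\begin{equation}\label{frozen}
X_m(x,t)-c(x)-r(t)e(x,\omega x)\to0\quad\text{uniformly on }[t_1-1,t_1-\delta].
\end{equation}

\emph{Step 2: the curves are graphs over $c$.} Let
\[ \Omega=\{(\xi,y):\ y\perp c'(\xi),\ J:=1-\langle y,c''(\xi)\rangle>0\}. \]
The map $(\xi,y)\mapsto c(\xi)+y$ is a local diffeomorphism from $\Omega$ to $\R^5$, and we give $\Omega$ the pulled back metric. For a flow $X=c(\xi)+y$ lifted to $\Omega$, put $u=\langle T,c'(\xi)\rangle$ and $\psi=|y|^2$. Differentiating $\langle y,c'(\xi)\rangle=0$, we obtain
\[ J\xi_s=u,\qquad J\xi_t=\langle k,c'\rangle,\qquad J\,\Box\xi=(J_s-\langle T,c''\rangle)\xi_s. \]
Consequently
\[ \Box u=|k|^2u+\langle T,c''\rangle\Box\xi-\langle T,c'''\rangle\xi_s^2-2\langle k,c''\rangle\xi_s. \]
Every term on the right has the factor $u$. Also $\psi_t=2\langle y,k\rangle$ and $\psi_s=2\langle y,T\rangle$. Hence, while the flow stays in a compact subset of $\Omega$,
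\begin{equation}\label{uq}
\Box u=qu\ \text{ with }\ \big|q-|k|^2\big|\leqslant C(1+|k|),\qquad\Box\psi=-2+\frac{2u^2}J,
\end{equation}
where $C$ depends only on $c$ and on the compact set.

Since $e\perp c',c''$, the points $(x,r(t)e(x,\omega x))$ lie in a fixed compact subset of $\Omega$. By \eqref{frozen}, $X_m$ lifts to $\Omega$ on $[t_1-1,t_1-\delta]$ for large $m$. Initially $\xi=x$, so $u>0$. By \eqref{uq}, $u$ stays positive. Thus the curves are graphs over $c$. Moreover, $\psi\leqslant3\delta$ at time $t_1-\delta$ for large $m$. We may let $\delta=\delta_m$ tend to $0$ so slowly that these conclusions still hold.

\emph{Step 3: the collapse.} Put $\tau=t-t_1+\delta$. Fix $\tau_0\in(0,t_2-t_1)$ such that $J\geqslant\frac12$ whenever $\psi\leqslant4\tau_0$, and assume $12\delta<\tau_0$. In this region $\Box\psi\leqslant2$ and $q\geqslant-C_0$, with $C_0>0$ independent of $m$. So for $0\leqslant\tau\leqslant\tau_0$, as long as $X_m$ exists,
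\begin{equation}\label{tube}
\psi\leqslant3\delta+2\tau,\qquad\min u\geqslant e^{-C_0\tau}\min u|_{\tau=0}>0.
\end{equation}

We claim that if $u\geqslant2a>0$ for $\tau_1\leqslant\tau\leqslant\tau_2\leqslant\tau_0$, then on this interval
\begin{equation}\label{kbound}
|k|^2\leqslant C_a\Big(1+\frac1{\tau-\tau_1}\Big).
\end{equation}
Let $U=u-a\in[a,1]$ and $f=|k|/U$. Where $f$ is large in terms of $a$, so is $|k|$. At such points \eqref{uq} gives $\Box U/U\geqslant q/(1-a)\geqslant(1+\frac a2)|k|^2$. Hence
\[ \Box f-2\frac{U_s}Uf_s\leqslant-\frac a2|k|^2f\leqslant-\frac{a^3}2f^3, \]
and \eqref{kbound} follows from the maximum principle. By \eqref{tube} and \eqref{kbound}, each $X_m$ exists up to $\tau=\tau_0$.

Next we bound $u$ from below independently of $m$. The function $\Phi=\psi+\tau-3\delta$ is nonpositive at $\tau=0$ and satisfies $\tau-3\delta\leqslant\Phi\leqslant3\tau$. Moreover $\Box\Phi\leqslant-1+4u^2$. For $G=e^{-C_0\tau}\Phi/u$ we have
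\[ \Box G-2\frac{u_s}uG_s=e^{-C_0\tau}\frac{\Box\Phi}u-(q+C_0)G. \]
The right side is negative where $G>0$ and $u<\frac12$. So a positive maximum of $G$ over the time interval $[0,\tau]$ can occur only where $u\geqslant\frac12$. This gives $G\leqslant6\tau$. Therefore
\[ u\geqslant\tfrac1{12}e^{-C_0\tau_0}\quad\text{for }6\delta\leqslant\tau\leqslant\tau_0. \]
This bounds the length $\int Ju^{-1}\dd\xi$ and, by \eqref{kbound}, the curvature. A subsequence of $X_m$ thus converges smoothly on $(t_1,t_1+\tau_0/2]$, after reparametrization. The limit $X$ is a flow of graphs over $c$ with $\psi\leqslant2(t-t_1)$.

\emph{Step 4: the limit is $Y$.} For $t$ close to $t_1$, the curve $Y(\cdot,t)$ lifts to a graph in $\Omega$, and $X(\cdot,t)$ lies in a uniform tubular neighborhood of it. Define $\tilde\psi,\tilde u,\tilde J$ as in Step 2, with the moving curve $Y(\cdot,t)$ in place of $c$. The motion of $Y$ adds the term $-2(1-\tilde J)$ to $\tilde\psi_t$. Hence
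\[ \Box\tilde\psi=-2(1-\tilde J)-2+\frac{2\tilde u^2}{\tilde J}\leqslant\frac{2(1-\tilde J)^2}{\tilde J}\leqslant C\tilde\psi. \]
Since $\max\tilde\psi\to0$ as $t\downarrow t_1$, we get $\tilde\psi\equiv0$. So $X$ and $Y$ are the same graph for $t$ close to $t_1$. By continuous dependence on the initial curve, the flows $X_m$ of our subsequence exist up to $t_2$ for large $m$, and (ii) holds.
\end{proof}

\begin{lemma}\label{curves}
There are spherical flows $\gamma_1,\gamma_2$ of closed curves in $\R^5$, defined for all $t<-1$, with the following property. At each time $t\leqslant-3$, at least one of them has curvature at least $\frac12$ everywhere.
\end{lemma}

\begin{proof}
Fix $b\in\{0,\frac12\}$ and put $t_j=-j-2-b$. We construct spherical flows $X^j$ on $[t_j,-1]$ and constants $C_j$ such that
\begin{enumerate}[\upshape(a)]
\item $|k|>|X^j|^{-1}$ at time $t_j$;
\item $|k|>\frac12$ on $[t_i+\frac18,t_i+\frac78]$ for $1\leqslant i\leqslant j$;
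\item the curvature and length of $X^j$ are less than $C_i$ on $[t_i+\frac18,-1]$ for $0\leqslant i\leqslant j$.
\end{enumerate}
For $X^0$ we take a circle of radius $\sqrt{-2t-1}$, centered at a unit vector orthogonal to its plane. Given $X^j$, we apply Lemma \ref{helix} with $Y=X^j$ and let $X^{j+1}=X_m$ with $m$ large. By part (i) of that lemma, (a) holds, and so does (b) for $i=j+1$. By part (ii), the strict inequalities (b) and (c) for $i\leqslant j$ persist. We then choose $C_{j+1}$ so that (c) holds for $i=j+1$.

Parametrize each $X^j$ with constant speed at $t=-1$. By (c), a subsequence converges locally smoothly to a spherical flow of closed curves on $(-\infty,-1)$. It has $|k|\geqslant\frac12$ on every interval in (b). For the two values of $b$, these intervals together cover $(-\infty,-3]$.
\end{proof}

\subsection{Products}

\begin{proof}[Proof of Theorem \ref{thm4}]
Take $\gamma_1,\gamma_2$ from Lemma \ref{curves}, with curvature vectors $k_1,k_2$, and let
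\[ X=\gamma_1\times\gamma_2\times\Sp^{n-2}\big(\sqrt{-2(n-2)t}\big). \]
The last factor is omitted when $n=2$. Then $X$ is a Euclidean mean curvature flow in $\R^{n+9}$ with $|X|^2=-2nt$. Hence
\[ F=\frac X{\sqrt{-2nt}},\qquad\tau=-\frac1{2n}\log(-t)\in(-\infty,0), \]
defines a compact ancient solution in $\Sp^{n+8}\subset\Sp^{n+p}$ with time parameter $\tau$.

The Euclidean values of $|H|^2$ and $|h|^2$ for $F$ exceed the spherical ones by $n^2$ and $n$, respectively. Writing $K=-2nt(|k_1|^2+|k_2|^2)$, we find
\[ |H|^2=K-2n,\qquad|h|^2=\begin{cases}K-2,&n=2,\\ K,&n\geqslant3.\end{cases} \]
By Lemma \ref{curves}, $K\geqslant\frac n2e^{-2n\tau}$ for all sufficiently negative $\tau$. So $\min|H|\to\infty$, and $|h|^2-|H|^2$ has the stated constant value. The remaining assertions follow from these two facts and $V'=-E$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAAW} D. Altschuler, S. Altschuler, S. Angenent and L. Wu, \emph{The zoo of solitons for curve shortening in $\R^n$}, Nonlinearity 26 (2013).

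\bibitem{AG} S. Altschuler and M. Grayson, \emph{Shortening space curves and flow through singularities}, J. Differential Geom. 35 (1992).

\bibitem{AS} L. Ambrosio and H. M. Soner, \emph{Level set approach to mean curvature flow in arbitrary codimension}, J. Differential Geom. 43 (1996).

\bibitem{AB} B. Andrews and C. Baker, \emph{Mean curvature flow of pinched submanifolds to spheres}, J. Differential Geom. 85 (2010).

\bibitem{Baker} C. Baker, \emph{The mean curvature flow of submanifolds of high codimension}, thesis, Australian National University, 2010.

\bibitem{Br} P. Breuning, \emph{Immersions with bounded second fundamental form}, J. Geom. Anal. 25 (2015).

\bibitem{CdCK} S. S. Chern, M. do Carmo and S. Kobayashi, \emph{Minimal submanifolds of a sphere with second fundamental form of constant length}, in Functional Analysis and Related Fields, Springer, 1970.

\bibitem{CM} K. Choi and C. Mantoulidis, \emph{Ancient gradient flows of elliptic functionals and Morse index}, arXiv:1902.07697.

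\bibitem{EH} K. Ecker and G. Huisken, \emph{Interior estimates for hypersurfaces moving by mean curvature}, Invent. Math. 105 (1991).

\bibitem{GJL} J. Ge, K. Jia and F. Li, \emph{The sharp first gap for minimal submanifolds in spheres}, arXiv:2611.08126.

\bibitem{HN} H.-J. Hein and A. Naber, \emph{New logarithmic Sobolev inequalities and an $\varepsilon$-regularity theorem for the Ricci flow}, Comm. Pure Appl. Math. 67 (2014).

\bibitem{HS} G. Huisken and C. Sinestrari, \emph{Convex ancient solutions of the mean curvature flow}, J. Differential Geom. 101 (2015).

\bibitem{LLN} M. Langford, S. Lynch and H. T. Nguyen, \emph{Quadratically pinched submanifolds of the sphere via mean curvature flow with surgery}, arXiv:2109.03651.

\bibitem{LaN} M. Langford and H. T. Nguyen, \emph{Sharp pinching estimates for mean curvature flow in the sphere}, arXiv:2009.00986.

\bibitem{Lawson} H. B. Lawson, \emph{Local rigidity theorems for minimal hypersurfaces}, Ann. of Math. 89 (1969).

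\bibitem{Lei} L. Lei, \emph{Rigidity of minimal submanifolds in spheres of higher codimension}, arXiv:2609.04393.

\bibitem{LXZ} L. Lei, H. Xu and E. Zhao, \emph{Ancient solution of mean curvature flow in space forms}, Trans. Amer. Math. Soc. 374 (2021), 2359--2381; arXiv:1910.05496.

\bibitem{LL} A.-M. Li and J. Li, \emph{An intrinsic rigidity theorem for minimal submanifolds in a sphere}, Arch. Math. 58 (1992).

\bibitem{LZ} F. Li and Y. Zhao, \emph{A curvature gap for minimal submanifolds in spheres}, arXiv:2608.16095.

\bibitem{LN} S. Lynch and H. T. Nguyen, \emph{Pinched ancient solutions to the high codimension mean curvature flow}, arXiv:1709.09697.

\bibitem{MT} R. McCann and P. Topping, \emph{Ricci flow, entropy and optimal transportation}, Amer. J. Math. 132 (2010).

\bibitem{MS} J. Michael and L. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26 (1973).

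\bibitem{RS} S. Risa and C. Sinestrari, \emph{Ancient solutions of geometric flows with curvature pinching}, arXiv:1710.00361.

\bibitem{Simon} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983).

\bibitem{Simons} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968).

\bibitem{SS} D. Stryker and A. Sun, \emph{Construction of high codimension ancient mean curvature flows}, arXiv:1908.02688.

\bibitem{XZ} H. Xu and E. Zhao, \emph{The pinching constant for closed minimal submanifolds of high codimension in the sphere}, arXiv:2609.04631.

\end{thebibliography}

\end{document}
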